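\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ho}{H^1_0(\Omega)}
\newcommand{\Fu}{Fu\v{c}\'{\i}k}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proof}{\noindent\underline{\sf Proof}\hspace{2mm}}
\newcommand{\qed}{\hfill{\em q.e.d.}\medskip}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{df}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Behaviour at infinity of the \Fu\ spectrum for the Laplace operator in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} - We determine all the asymptotic values of the \Fu\ spectrum $\Sigma$ of the Dirichlet Laplacian in a bounded Lipschitz domain of dimension $N\ge2$. For every $\alpha\ge\lambda_1$, the distance of $(\alpha,\beta)$ from $\Sigma$ tends to zero as $\beta\to+\infty$. Moreover, every line $\{\alpha\}\times\R$ with $\alpha>\lambda_1$ contains an unbounded sequence of points of $\Sigma$, whose growth we compute through an obstacle problem. In dimension one, such a line contains only finitely many points of $\Sigma$, and the asymptotic values are the eigenvalues.}

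\section{Introduction}

Let $\Omega$ be a bounded connected domain of $\R^N$. Its \Fu\ spectrum $\Sigma$ consists of the pairs $(\alpha,\beta)\in\R^2$ for which the problem
\begin{equation}\label{F}
-\Delta u=\beta u^+-\alpha u^-\quad\text{in }\Omega,\qquad u\in\Ho,
\end{equation}
has a solution $u\not\equiv0$, where $u^\pm=\max\{\pm u,0\}$. It goes back to \Fu\ \cite{F} and Dancer \cite{D}. It is the resonance set for the equations $-\Delta u=g(x,u)$ in which $g$ has slope $\alpha$ at $-\infty$ and slope $\beta$ at $+\infty$.

Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta$. Solutions of constant sign produce the lines $\alpha=\lambda_1$ and $\beta=\lambda_1$, and the rest of $\Sigma$ lies in the quadrant $\alpha,\beta>\lambda_1$. We say that $\alpha\in\R$ is an {\em asymptotic value} of $\Sigma$ if there exist $(\alpha_n,\beta_n)\in\Sigma$ with $\alpha_n\to\alpha$ and $\beta_n\to+\infty$.

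When $N=1$, problem \eqref{F} can be integrated. The asymptotic values are exactly the eigenvalues, and for each $\alpha>\lambda_1$ there are only finitely many $\beta$ with $(\alpha,\beta)\in\Sigma$.

When $N\ge2$, most results describe $\Sigma$ near the points $(\lambda_i,\lambda_i)$ (see \cite{GK,S}) or deal with its first nontrivial curve. This curve was constructed by de Figueiredo and Gossez \cite{dFG}, who showed that its asymptotic value is $\lambda_1$. Another characterization of it is given in \cite{MP2}, and recent versions for other problems are in \cite{ACP,AM,BF}. In the presence of symmetries, further curves come from ordinary differential equations (see \cite{MR} for the torus). In a general domain, Molle and Passaseo \cite{MP1} found, for each fixed $k$ and for $\beta$ large depending on $k$, a curve whose eigenfunctions have $k$ positive bumps. These curves too have asymptotic value $\lambda_1$.

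This leaves two questions. Which numbers are asymptotic values of $\Sigma$? Given $\alpha>\lambda_1$, is problem \eqref{F} free of resonance for all large $\beta$, as it is in dimension one? As far as we know, no asymptotic value other than $\lambda_1$ had been identified in a general domain.

In this paper we answer both questions in every Lipschitz domain with $N\ge2$. {\em Every} $\alpha\ge\lambda_1$ is an asymptotic value, and in fact
\begin{equation}\label{dense}
\lim_{\beta\to+\infty}\dist\big((\alpha,\beta),\Sigma\big)=0\qquad\forall\alpha\ge\lambda_1 .
\end{equation}
Moreover, for every $\alpha>\lambda_1$ and every large integer $k$ there exists $\beta_k$ such that $(\alpha,\beta_k)\in\Sigma$ and
\begin{equation}\label{law}
\lim_{k\to\infty}k\,c_{\beta_k}=M(\alpha):=\max\Big\{\io(\alpha v^2-|\nabla v|^2)\ :\ v\in\Ho,\ |v|\le1\Big\}.
\end{equation}
Here
\[
c_\beta=(N-2)\,\omega_N\,r_1^{N-2}\beta^{-\frac{N-2}2}\ \text{ if }N\ge3,\qquad c_\beta=\frac{4\pi}{\log\beta}\ \text{ if }N=2,
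\]
$\omega_N$ is the area of the unit sphere of $\R^N$, and $r_1$ is the first positive zero of the Bessel function $J_{N/2-1}$.

The method is variational. We minimize the Rayleigh quotient of $u^-$ under a constraint on that of $u^+$, as in \cite{MP2}, with $u^+$ made of $k$ bumps at given positions. We then maximize over the positions, as in \cite{MP1,CPS}. In order to reach $\alpha>\lambda_1$, the number of bumps must diverge like $1/c_\beta$. This is the critical regime for perforated domains \cite{CM}, in which $u^-$ is no longer close to the first eigenfunction. The limit problem is the maximization of the first eigenvalue among potentials of given mass, studied by Egnell \cite{E}.

Two tools give estimates independent of $k$. The first is a version of Picone's inequality (see \cite{AH} for the usual one) which holds across a bump of unknown shape. The second, familiar from the study of Fekete points, is the comparison of configurations that differ in one point only.

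In Section 2 we construct the curves (Theorem \ref{T}). In Section 3 we deduce \eqref{dense} and \eqref{law} and add some remarks.

\section{Curves of $\Sigma$ with a diverging number of bumps}

For $m\ge0$ we set
\begin{equation}\label{La}
\Lambda(m)=\min\Big\{\io|\nabla v|^2+m\|v\|_\infty^2\ :\ v\in\Ho\cap L^\infty(\Omega),\ \io v^2=1\Big\}.
\end{equation}
The minimum is achieved, by the direct method if $m>0$ and by the first eigenfunction if $m=0$. The function $\Lambda$ is concave and upper semicontinuous, and $\Lambda(m')\ge\Lambda(m)+(m'-m)/|\Omega|$ for $m'>m$. Hence it is an increasing homeomorphism of $[0,+\infty[$ onto $[\lambda_1,+\infty[$.

\begin{teo}\label{T}
Let $\Omega$ be a bounded connected Lipschitz domain of $\R^N$, $N\ge2$, and let $\bar m>0$. There exists $\bar\beta>1$ with the following property. For all $\beta\ge\bar\beta$ and all integers $k$ with $1\le k\le\bar m/c_\beta$, there exists $\alpha_{k,\beta}>\lambda_1$ such that $(\alpha_{k,\beta},\beta)\in\Sigma$, with an eigenfunction having $k$ positive nodal domains and one negative nodal domain. The number $\alpha_{k,\beta}$ is continuous with respect to $\beta$, and
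\begin{equation}\label{unif}
\lim_{\beta\to+\infty}\ \max_{1\le k\le\bar m/c_\beta}\big|\alpha_{k,\beta}-\Lambda(kc_\beta)\big|=0 .
\end{equation}
\end{teo}

We begin with a single bump, in rescaled variables. We write $B_\rho=B(0,\rho)$. Let $U$ be the radial solution of $-\Delta U=U^+$ in $\R^N$ with $U(0)=1$. It satisfies $U'(\rho)<0$ for $\rho>0$, vanishes on $\partial B_{r_1}$, and is harmonic outside $\overline B_{r_1}$. Let $r_2>r_1$ be the first positive zero of $J_{N/2}$. We fix $r\in\,]r_1,r_2[$ so close to $r_1$ that $\int_{B_r}U>0$, and we put $B=B_r$, $S=\partial B$.

\begin{prop}\label{Pq}
There exists $R_0>r$ such that the quadratic form
\[
\int_{B_{R_0}}|\nabla z|^2-\int_Bz^2-\frac{U'(R_0)}{U(R_0)}\int_{\partial B_{R_0}}z^2
\]
is coercive on the space
\[
Z=\Big\{z\in H^1(B_{R_0})\ :\ \int_Bz=0,\ \int_Sz\,y\,d\sigma(y)=0,\ \int_{\partial B_{R_0}}z=0\Big\}.
\]
\end{prop}

\proof Write $z=z_0+z_1+z_2$, where the three terms collect the spherical harmonics of degree $0$, $1$ and $\ge2$. The decomposition is orthogonal for all the integrals involved.

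The function $z_0$ has mean zero in $B$, and $z_1$ vanishes on $S$. The first nonzero radial Neumann eigenvalue of $B$ and its first Dirichlet eigenvalue in degree one are both equal to $(r_2/r)^2$. Thus
\begin{equation}\label{z01}
\int_Bz_j^2\le(r/r_2)^2\int_B|\nabla z_j|^2,\qquad j=0,1.
\end{equation}
In degree two, the function $\rho^{1-N/2}J_{N/2+1}(r_2\rho/r)$ is positive in $]0,r]$. Since $J_{N/2}(r_2)=0$, it has a $C^1$ continuation by a multiple of $\rho^{-N}$. This gives a positive solution of the radial equation in degree two for $-\Delta-(r_2/r)^2\mathbf 1_B$. Therefore
\begin{equation}\label{z2}
\int_B\varphi^2\le(r/r_2)^2\int_{\R^N}|\nabla\varphi|^2
\end{equation}
for all $\varphi$ containing only harmonics of degree $\ge2$.

We apply \eqref{z2} to $\chi z_2$, where $\chi=1$ in $B$, $\chi=0$ outside $B_{R_0}$, and $\chi$ is affine in $\log|y|$ in between. The Poincar\'e inequality on spheres gives $\int z_2^2/|y|^2\le\int|\nabla z_2|^2$, so the terms containing $\nabla\chi$ are negligible as $R_0\to\infty$. Hence
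\[
\int_Bz^2\le\big((r/r_2)^2+o(1)\big)\int_{B_{R_0}}|\nabla z|^2 .
\]
Finally, $\int_{\partial B_{R_0}}z^2\le R_0\int_{B_{R_0}}|\nabla z|^2$ by Steklov's inequality, and $R_0U'(R_0)/U(R_0)\to0$. \qed

Let $Y$ be the space of continuous functions on $\overline B_{R_0}$ which are $C^1$ in $\overline B$ and in $\overline B_{R_0}\setminus B$, with the natural norm. We denote by $\nabla^iu$ and $\nabla^eu$ the inner and outer gradients on $S$. We fix $\theta,\delta\in\,]0,1[$ so small that $\|u-U\|_Y\le\delta$ implies:
\begin{itemize}
\item[(a)] $u<0$ in $\overline B_{R_0}\setminus B$, $\int_Bu>0$, and the sets $\{u>0\}$, $\{u<0\}$ are connected;
\item[(b)] $\max_{\overline B}u^-<(1-\theta)\min_{\partial B_{R_0}}u^-$;
\item[(c)] $\int_{B_{R_0}}(|\nabla z|^2-\delta z^2)-\int_Bz^2-\int_{\partial B_{R_0}}\frac{\partial_\nu u}uz^2>0$ for all $z\in Z\setminus\{0\}$;
\item[(d)] $\int_S(b\cdot y)\ b\cdot(\nabla^iu+\nabla^eu)\,d\sigma<0$ for all $b\in\R^N\setminus\{0\}$.
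\end{itemize}
These properties are preserved if $u$ is multiplied by a positive number. All the constants chosen so far depend only on $N$.

\begin{df}{\em
A function $w\ge0$, of class $H^1$ in a neighbourhood of $\overline B$, is {\em admissible} if $\int_Sw\,y\,d\sigma=0$ and there exists $\psi\in H^1_0(B)$ such that
\[
\psi\ge0,\qquad w\psi=0\ \text{a.e.},\qquad\int_B|\nabla\psi|^2\le\int_B\psi^2=1 .
\]
Given $R>R_0$ and $a\in[0,\delta]$, a {\em cell} is a function $u\in H^1(B_R)$ which is smooth near $\partial B_R$, negative in $\overline B_R\setminus B$, and satisfies
\begin{equation}\label{cell}
-\Delta u=u^+-au^-+(b\cdot y)\,\sigma_S\ \text{ in }B_R,\qquad\int_Su\,y\,d\sigma=0,\qquad\|u/s-U\|_Y\le\delta
\end{equation}
for some $b\in\R^N$ and $s>0$. Here $\sigma_S$ is the surface measure on $S$.}
\end{df}

If $u$ is a cell, then $u^-$ is admissible, with $\psi$ proportional to $u^+$. The next proposition is the Picone inequality across a bump.

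\begin{prop}\label{Ppic}
If $u$ is a cell and $w\in H^1(B_R)$ is admissible, then
\begin{equation}\label{pic}
\int_{B_R}(|\nabla w|^2-aw^2)\ge\int_{\partial B_R}\frac{\partial_\nu u}u\,w^2,
\end{equation}
with equality if and only if $w$ is a multiple of $u^-$.
\end{prop}

\proof We first prove the statement with $R_0$ in place of $R$. Let
\[
J(v)=\int_{B_{R_0}}(|\nabla v|^2-av^2)-(1-a)\int_B(v^+)^2-\int_{\partial B_{R_0}}\frac{\partial_\nu u}uv^2 .
\]
By \eqref{cell}, for all $s\ge0$ we have $J(su)=0$ and $J'(su)[z]=0$ for every $z\in Z$.

Put $v=t\psi-w$ and $z=v-su$. We choose $s\ge0$ so that $\int_{\partial B_{R_0}}z=0$, and then $t$ so that $\int_Bz=0$. Since $\int_Bu>0$, we have $t\ge0$. Now $z\in Z$ and $(v^+)^2\le(su^+)^2+2su^+z+z^2$. So (c) gives $J(v)\ge0$, with equality only if $z=0$. On the other hand, $v^+=t\psi$ and $v^-=w$, so that
\[
J(v)\le\int_{B_{R_0}}(|\nabla w|^2-aw^2)-\int_{\partial B_{R_0}}\frac{\partial_\nu u}uw^2 .
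\]
The right side is therefore nonnegative, and it vanishes only if $w=su^-$.

To obtain \eqref{pic} we add the usual Picone identity in the annulus $B_R\setminus\overline B_{R_0}$, where $u<0$ and $-\Delta u=au$. Its remainder is $\int u^2|\nabla(w/u)|^2\ge0$. Thus equality in \eqref{pic} forces $w=su^-$ in $B_R$. The converse follows by testing \eqref{cell} with $u^-$. \qed

\begin{prop}\label{Pex}
For every $C_0\ge1$ there exists $R_1>R_0$ with the following property. For each $R\ge R_1$ there exists $a_R\in\,]0,\delta]$ such that, if $a\in[0,a_R]$ and $h$ is a smooth positive function on $\partial B_R$ with $\max h\le C_0\min h$, then there exists a cell equal to $-h$ on $\partial B_R$.
\end{prop}

\proof For $f\in L^{2N}(B)$, extended by zero, let $Tf$ be the solution $v$ of
\[
-\Delta v-av=f+(b\cdot y)\sigma_S\ \text{ in }B_R,\qquad\int_Bv=0,\qquad\int_Sv\,y\,d\sigma=0,
\]
which is constant on $\partial B_R$. The vector $b$ and the constant are among the unknowns. The radial part of $v$ solves an ordinary differential equation. The rest is the Green potential of the nonradial part of $f$, corrected by the potentials of the layers $y_j\sigma_S$. So $T$ is well defined for small $a$.

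Let $\bar h$ be the mean of $h$. Let $K$ solve the same equations with $f=0$ and boundary value $h/\bar h-1$; its radial part is zero. Let $e$ be the regular radial solution of $-\Delta e=ae$ with $\int_Be=\int_BU$. We look for a fixed point in $C(\overline B)$ of
\[
\mathcal F(u)=e+(1-a)T(u^+)+\mu(u)K,
\]
where $\mu(u)$ is the value of $e+(1-a)T(u^+)$ on $\partial B_R$.

Suppose first that $a=0$, and let $R\to\infty$. The radial part of $Tf$ does not depend on $R$, and on $\partial B_R$ it is bounded by $C\|f\|_{2N}\log R$. The other sources have mass zero, so their Green potentials differ from the Newtonian ones by harmonic functions of size $O(R^{1-N})$. Hence $T$ converges to an operator $T_\infty$ in the norm of operators from $L^{2N}(B)$ to $Y$. Also $\|K\|_Y\le C/R$, because the harmonic extension of $h/\bar h-1$ is bounded and vanishes at the origin. For fixed $R$, all these objects are continuous at $a=0$, uniformly in $h$.

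Set $\mathcal F_\infty(u)=|B|^{-1}\int_BU+T_\infty(u^+)$. Taking first $R$ large and then $a$ small, we can make the size and the Lipschitz constant of $\mathcal F-\mathcal F_\infty$ as small as we wish, as a map from a bounded subset of $C(\overline B)$ into $Y$.

We have $\mathcal F_\infty(U)=U$. Since $|\{U=0\}|=0$, the map $u\mapsto u^+$ from $C(\overline B)$ to $L^{2N}(B)$ is strictly differentiable at $U$. The derivative of $\mathcal F_\infty$ at $U$ is the compact operator $z\mapsto T_\infty(\mathbf 1_{B_{r_1}}z)$. Let $z$ be a fixed point of this operator. Its radial part is a multiple of $U$ with mean zero in $B$, so it vanishes. The rest decays like $|y|^{1-N}$ and satisfies $\int_{\R^N}|\nabla z|^2=\int_{B_{r_1}}z^2$, so it vanishes by \eqref{z01} and \eqref{z2}.

Thus $I-\mathcal F'_\infty(U)$ is invertible, and the contraction principle gives a fixed point $u$ of $\mathcal F$, as close to $U$ in $Y$ as we wish. We extend it to $B_R$ by the formula $u=\mathcal F(u)$.

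The radial part of $u$ and its derivative are close to $U(r)<0$ and $U'(r)<0$ on $S$. If $a_R$ is small, this radial part stays negative up to $\partial B_R$, that is, $\mu(u)<0$. So $u=\mu(u)h/\bar h<0$ on $\partial B_R$, and $u<0$ in $\overline B_R\setminus B$ by the maximum principle. The required cell is $\bar h\,u/|\mu(u)|$. \qed

We now pass to $\Omega$. By Harnack's inequality there exists $C_0=C_0(N)$ such that $\max_{\partial B_R}w\le C_0\min_{\partial B_R}w$ whenever $R\ge4r$, $0\le aR^2\le1$ and $w$ is a positive solution of $-\Delta w=aw$ in $B_{2R}\setminus\overline B$. We fix $R\ge\max\{R_1,4r\}$. One more lower bound on $R$, depending only on $N$, will be imposed in the proof of Proposition \ref{Pint}.

Put $\e=\beta^{-1/2}$ and consider the compact set
\[
X_{k,\beta}=\big\{\mathbf x=(x_1,\dots,x_k)\in\Omega^k\ :\ |x_i-x_j|\ge4R\e\ \text{ for }i\ne j,\ \ \dist(x_i,\partial\Omega)\ge2R\e\big\}.
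\]
Let $W(\mathbf x)$ be the cone of the nonnegative $w\in\Ho$ such that $w(x_i+\e\,\cdot)$ is admissible for every $i$. We define
\[
A(\mathbf x)=\min\Big\{\io|\nabla w|^2\ :\ w\in W(\mathbf x),\ \io w^2=1\Big\},\qquad\alpha_{k,\beta}=\max_{X_{k,\beta}}A .
\]
We allow $k=0$, in which case $A=\lambda_1$. The minimum exists because $W(\mathbf x)$ is weakly sequentially closed. The cones corresponding to nearby values of $(\mathbf x,\beta)$ are mapped onto each other by diffeomorphisms of $\Omega$ which are $C^1$ close to the identity and act as similarities on the balls $B(x_i,r\e)$. So $A$ is continuous in $(\mathbf x,\beta)$, and the maximum exists when $X_{k,\beta}\neq\emptyset$.

In Propositions \ref{Plim}--\ref{Pint} we consider arbitrary sequences $\beta=\beta_n$ and $k=k_n$ such that
\begin{equation}\label{seq}
\beta\to+\infty,\qquad kc_\beta\to m\in[0,+\infty[ .
\end{equation}
We omit the index $n$, and all statements are meant for $n$ large.

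Let $\ell=\e|\log\e|$ if $N\ge3$ and $\ell=1/|\log\e|$ if $N=2$. Then
\begin{equation}\label{ell}
\e=o(\ell),\qquad\ell^N=o(c_\beta),\qquad c_\beta\int_\ell^1t^{1-N}dt\to0 .
\end{equation}
In particular $k\ell^N\to0$ and $X_{k,\beta}\ne\emptyset$. Let $\zeta_i$ be the continuous function equal to $0$ in $B(x_i,r_1\e)$, equal to $1$ outside $B(x_i,\ell)$, and harmonic in between. It satisfies $\int_{\R^N}|\nabla\zeta_i|^2=(1+o(1))c_\beta$. Let $\pi_i$ be the radial map about $x_i$, with Lipschitz constant $2$, which collapses $\overline B(x_i,r\e)$ to $x_i$ and is the identity outside $B(x_i,2r\e)$.

We shall use two estimates. First, given $v\in C^\infty_c(\Omega)$ with $v\ge0$, put
\[
v_{\mathbf x}=(v\circ\pi_1\circ\dots\circ\pi_k)\,\min_i\zeta_i .
\]
This function is radial in each $B(x_i,r\e)$ and vanishes in $B(x_i,r_1\e)$, so $v_{\mathbf x}\in W(\mathbf x)$. It differs from $v$ on a set of measure $O(k\ell^N)$. Hence, uniformly in $\mathbf x$,
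\begin{equation}\label{up}
v_{\mathbf x}\to v\ \text{ in }L^2(\Omega),\qquad\io|\nabla v_{\mathbf x}|^2\le\io|\nabla v|^2+m\|v\|^2_\infty+o(1).
\end{equation}

Second, let $w\in W(\mathbf x)$ and $B(x_i,\ell)\subset\Omega$. Let $H$ be the harmonic function in this ball with the same trace as $w$, and let $h_i=H(x_i)$ be the mean of the trace. Then
\begin{equation}\label{cap}
\int_{B(x_i,\ell)}(|\nabla w|^2-|\nabla H|^2)=\int_{B(x_i,\ell)}|\nabla(H-w)|^2\ge(1-o(1))\,c_\beta h_i^2 .
\end{equation}
Indeed, by the Faber--Krahn inequality applied to $\psi$, the function $w$ vanishes on a subset of $B(x_i,r\e)$ of measure at least $|B_{r_1\e}|$. On this subset $H-w\ge(1-o(1))h_i$, by Harnack's inequality. Schwarz symmetrization of $|H-w|$ now gives \eqref{cap}.

Finally, let $w_0\ge0$ be a multiple of a minimizer in \eqref{La}, with $\|w_0\|_\infty=1$, and put $L=1/\|w_0\|_2$. The function $w_0$ minimizes $\io(|\nabla v|^2-\Lambda(m)v^2)$ under the constraint $|v|\le1$, and the minimum is $-m$. So it solves an obstacle problem with constant obstacle and bounded right side. Such solutions belong to $W^{2,q}_{loc}$ for all $q<\infty$ (see \cite[Chapter IV]{KS}). Therefore
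\begin{equation}\label{V0}
-\Delta w_0+V_0w_0=\Lambda(m)w_0,\qquad V_0=\Lambda(m)\mathbf 1_{\{w_0=1\}} .
\end{equation}
It follows that $w_0$ is positive and $C^1$ in $\Omega$, and that $\Lambda(m)$ is the first eigenvalue of $-\Delta+V_0$. Testing \eqref{V0} with $w_0$ gives $\io V_0=m$.

\begin{prop}\label{Plim}
Under assumption \eqref{seq}, $\alpha_{k,\beta}\to\Lambda(m)$.
\end{prop}

\proof We approximate $w_0$ in $\Ho$ by functions $v\in C_c^\infty(\Omega)$ with $0\le v\le1$. Then \eqref{up} gives $\limsup\alpha_{k,\beta}\le\Lambda(m)$. The opposite inequality is trivial if $m=0$, so let $m>0$.

Let $V$ be a function which takes positive constant values on finitely many nonoverlapping cubes compactly contained in $\Omega$, vanishes elsewhere, and satisfies $\io V<m$. Divide each cube into equal cubes $Q_i$ with $\int_{Q_i}V=(1+o(1))c_\beta$. There are fewer than $k$ of these, and their sides are much larger than $\ell$. We take their centres as points $x_i$ and add further points so as to obtain $\mathbf x\in X_{k,\beta}$. This is possible because $k\e^N\to0$.

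Let $w$ be a minimizer for $A(\mathbf x)$. Up to a subsequence, $w\to\bar w$ weakly in $\Ho$ and strongly in $L^2(\Omega)$. If $q_i$ is the mean of $w$ in $Q_i$, integration along radii and the Poincar\'e inequality give
\[
|h_i-q_i|^2\le C\int_\ell^1t^{1-N}dt\int_{Q_i}|\nabla w|^2 .
\]
By \eqref{ell}, $\sum_ic_\beta h_i^2=\sum_ic_\beta q_i^2+o(1)\to\io V\bar w^2$, where the sums run over the cubes. We use \eqref{cap} in the corresponding balls $B(x_i,\ell)$, whose total measure tends to zero, and weak lower semicontinuity outside them. We obtain
\[
\liminf\alpha_{k,\beta}\ge\io(|\nabla\bar w|^2+V\bar w^2)\ge\lambda_1(-\Delta+V).
\]
It remains to let $V\to V_0$ boundedly and almost everywhere. \qed

\begin{prop}\label{Pmin}
Assume \eqref{seq}, and let $\mathbf x\in X_{k,\beta}$, $A=A(\mathbf x)$. The minimizer $w$ for $A$ is unique and has the following properties.
\begin{itemize}
\item[(i)] $w=u^-$ for a function $u\in\Ho$ which is negative and satisfies $-\Delta u=Au$ outside the balls $\overline B(x_i,r\e)$. Each $u(x_i+\e\,\cdot)$ is a cell with $a=\e^2A$.
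\item[(ii)] If $D=\Omega\setminus\bigcup_i\overline B(x_i,R\e)$, then
\begin{equation}\label{gp}
\io(|\nabla v|^2-Av^2)\ge\int_D\Big|\nabla v-\frac vw\nabla w\Big|^2\qquad\forall v\in W(\mathbf x).
\end{equation}
\item[(iii)] There exists $\hat w\in\Ho$, with $\hat w\ge w$ and $\hat w=w$ outside the balls $B(x_i,R_0\e)$, such that $\tau=\Delta\hat w+A\hat w$ is a nonnegative measure on $\R^N$ and
\[
\sup\hat w=\sup w\le C,\qquad\hat w\le(1-\theta)\sup w\ \text{ in }B(x_i,r\e),\qquad\tau\big(\overline B(x_i,R_0\e)\big)\le Cc_\beta .
\]
\end{itemize}
Here functions are extended by zero, and $C$ does not depend on $n$, $\mathbf x$ or $i$.
\end{prop}

\proof By Proposition \ref{Plim}, $A$ is bounded. Let $w$ be any minimizer. The competitors $|w+t\varphi|$ show that $-\Delta w=Aw$ in the connected set $\Omega\setminus\bigcup_i\overline B(x_i,r\e)$. If $w$ vanished there, we would have $A\ge(r_1/r)^2\beta$. Hence $w>0$ in this set.

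By Proposition \ref{Pex}, for each $i$ there exists a cell $u_i$ equal to $-w(x_i+\e\,\cdot)$ on $\partial B_R$. Replacing $w$ in $B(x_i,R\e)$ by the rescaled $u_i^-$ gives another element of $W(\mathbf x)$. By Proposition \ref{Ppic}, the replacement makes $\io(|\nabla w|^2-Aw^2)$ negative unless it leaves $w$ unchanged. This proves (i).

For (ii), we test the equation of $w$ in $D$ with $v^2/(w+t)$, truncating $v$ if it is unbounded, and let $t\to0^+$. This gives
\[
\int_D\Big|\nabla v-\frac vw\nabla w\Big|^2\le\int_D(|\nabla v|^2-Av^2)+\sum_i\int_{\partial B(x_i,R\e)}\frac{\partial_\nu w}wv^2,
\]
where $\nu$ points out of the balls. Now \eqref{gp} follows from \eqref{pic}. If $v$ is another minimizer, then $v/w$ is constant in $D$ and equality holds in \eqref{pic} for each ball. So $v=w$.

For (iii), let $\kappa_i=(1-\theta)\min_{\partial B(x_i,R_0\e)}w$ and put $\hat w=\max\{w,\kappa_i\}$ in $B(x_i,R_0\e)$. By (b), $\hat w=\kappa_i$ near $\overline B(x_i,r\e)$. So $\hat w$ is a nonnegative subsolution in $\Ho$, and its extension by zero is a subsolution in $\R^N$. Since $|\nabla\hat w|\le|\nabla w|$, it is bounded in $L^2$, and hence in $L^\infty$. Let $\varphi$ be the capacitary potential of $B(x_i,R_0\e)$ in $B(x_i,\ell)$. Then
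\[
\int\varphi\,d\tau\le\|\hat w\|_\infty\Big(\int|\nabla\varphi|^2+C\ell^N\Big)\le Cc_\beta,
\]
which is the last assertion. \qed

\begin{prop}\label{Pconv}
Assume \eqref{seq}, and let $\mathbf x\in X_{k,\beta}$ satisfy $A(\mathbf x)\to\Lambda(m)$. Then $w$ and $\hat w$ converge to $Lw_0$ in $L^2(\Omega)$, and $\limsup\|w\|_\infty\le L$.
\end{prop}

\proof Up to a subsequence, $w\to\bar w$ weakly in $\Ho$ and strongly in $L^2(\Omega)$. Let $v\in C^\infty_c(\Omega)$ with $0\le v\le1$. We apply \eqref{gp} to $v_{\mathbf x}$ and use \eqref{up}, the bound $w\le C$ and the fact that $|\Omega\setminus D|\to0$. In the limit,
\[
\io|\bar w\nabla v-v\nabla\bar w|^2\le C^2\Big(\io|\nabla v|^2+m-\Lambda(m)\io v^2\Big).
\]
The right side tends to zero as $v\to w_0$. Hence $\bar w/w_0$ is constant, that is, $\bar w=Lw_0$. The function $\hat w$ has the same limit, because it is bounded and equals $w$ in $D$.

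Since $\Delta\hat w\ge-C$, the value of $\hat w$ at any point exceeds its mean on the concentric ball of radius $\rho$ by at most $C\rho^2$. So $\limsup\|\hat w\|_\infty\le L+C\rho^2$ for all $\rho>0$. \qed

\begin{prop}\label{Pint}
Assume \eqref{seq} with $k\ge1$. At every maximum point of $A$, all the inequalities defining $X_{k,\beta}$ are strict.
\end{prop}

\proof Suppose not. Then, along a subsequence and after relabelling, there is a maximum point $\mathbf x$ such that either $|x_k-x_j|=4R\e$ for some $j<k$, or $\dist(x_k,\partial\Omega)=2R\e$. Let $\mathbf x'=(x_1,\dots,x_{k-1})$. We show that there is a better position for the last point.

\medskip\noindent{\em Step 1. There exists $\gamma>0$ such that}
\begin{equation}\label{bad}
A(\mathbf x)\le A(\mathbf x')+(1-\gamma+o(1))L^2c_\beta .
\end{equation}
Let $w$ be the minimizer for $\mathbf x'$. Put $\bar L=\max\{L,\sup w\}$, which is bounded, and
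\[
d=\bar L-w\ge0,\qquad G=\int_{\R^N}d\,|\nabla\zeta_k|^2 .
\]
In this step, $C$ and $c_0$ denote positive constants depending only on $N$. We claim that
\begin{equation}\label{G}
G\ge(c_0R^{2-N}-o(1))\,\bar Lc_\beta .
\end{equation}

Suppose that $\dist(x_k,\partial\Omega)=2R\e$. By Proposition \ref{Pmin}(iii), $w$ is bounded by a fixed multiple of the solution of $-\Delta v=1$ in $\Ho$, which is continuous in $\overline\Omega$ and vanishes on $\partial\Omega$. So $w=o(1)$ in $B(x_k,\ell)$, and \eqref{G} follows.

Suppose that $|x_k-x_j|=4R\e$. The maximum principle for $\hat w$ in $B(x_j,\ell)\setminus\overline B(x_j,r_1\e)$ gives $d\ge\theta\bar L(1-\zeta_j)-o(1)$. If $N\ge3$, then $1-\zeta_j\ge(r_1/(5R))^{N-2}-o(1)$ in $B(x_k,2r\e)$. If $N=2$, then $1-\zeta_j\ge\frac12-o(1)$ in $B(x_k,\sqrt\e)$. In each case the ball carries a fixed fraction of $\int|\nabla\zeta_k|^2$, so \eqref{G} holds.

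Now let $g=(w\circ\pi_k)/w$ in $B(x_k,2r\e)$ and $g=1$ elsewhere, and put
\[
\eta=g\cdot(\zeta_k\circ\pi_1\circ\dots\circ\pi_{k-1}).
\]
The function $\eta$ is constant on $\overline B(x_i,r\e)$ for $i<k$, and $w\eta=w(x_k)\zeta_k$ on $B(x_k,r\e)$. Thus $w\eta\in W(\mathbf x)$. We test the equation given by Proposition \ref{Pmin}(i) with $w\eta^2$. The layer terms vanish by the moment conditions, and we get
\begin{equation}\label{gs}
\big(A(\mathbf x)-A(\mathbf x')\big)\io w^2\eta^2\le\io w^2|\nabla\eta|^2,\qquad\io w^2\eta^2\to1 .
\end{equation}
We have $\eta=\zeta_k$ outside the balls $B(x_i,2r\e)$, so it remains to estimate the errors in these balls.

In $B(x_k,2R\e)$ the function $d$ is nonnegative and has bounded Laplacian. The gradient estimate and Harnack's inequality give
\[
P:=\e\sup_{B(x_k,2r\e)}|\nabla w|\le\frac CR\inf_{B(x_k,2r\e)}d+o(1).
\]
In $B(x_k,2r\e)$ we also have $g\le C$ and $\zeta_k\le C\e|\nabla\zeta_k|$. Hence $w|\nabla\eta|\le(w+CP)|\nabla\zeta_k|$ there. The error due to this ball is at most $C\bar LG/R+o(c_\beta)$.

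For $i<k$, in $B(x_i,2r\e)$ we have $|\nabla\eta|\le2\sup_{B(x_i,2r\e)}|\nabla\zeta_k|$. Where it is not zero, $|\nabla\zeta_k|$ is a fixed multiple of $|x-x_k|^{1-N}$. This last function varies by a bounded factor on each of the disjoint balls $B(x_i,2R\e)$, which lie outside $B(x_k,2R\e)$. Comparing the sum over $i$ with the integral over $2R\e<|x-x_k|<2\ell$, we find a total error of at most $C\bar L^2R^{-N}R^{2-N}c_\beta$.

Since $w^2\le\bar L^2-\bar Ld$, we conclude that
\[
\io w^2|\nabla\eta|^2\le\bar L^2c_\beta-\Big(1-\frac CR\Big)\bar LG+C\bar L^2R^{2-2N}c_\beta+o(c_\beta).
\]
We take $R>C$ so large that $\gamma:=(1-C/R)c_0R^{2-N}-CR^{2-2N}>0$. By \eqref{G} and \eqref{gs}, inequality \eqref{bad} holds with $\bar L$ in place of $L$. As $A(\mathbf x')\le A(\mathbf x)$, it follows that $A(\mathbf x')\to\Lambda(m)$. Then $\bar L\to L$ by Proposition \ref{Pconv}, and \eqref{bad} is proved.

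\medskip\noindent{\em Step 2. For every small $t>0$ there exists $y$ such that $\mathbf x''=(\mathbf x',y)\in X_{k,\beta}$ and}
\begin{equation}\label{good}
A(\mathbf x'')\ge A(\mathbf x')+\big((L-2t)^2-o(1)\big)c_\beta .
\end{equation}
Fix a ball $O$ such that the concentric ball of double radius lies in $\{Lw_0>L-t\}$. Let $\rho<1$ be smaller than the radius of $O$, and set
\[
\Psi(y)=c_\beta\int_0^\rho\#\{i<k\ :\ |x_i-y|<2s\}\,s^{1-N}ds .
\]
By Fubini's theorem, $\int_{\R^N}\Psi\le Ckc_\beta\rho^2$. The balls $B(x_i,2\ell)$ have total measure $o(1)$. So we can choose $y\in O$ outside them with $\Psi(y)\le C\rho^2/|O|$, where $C$ is independent of $n$ and $\rho$. Then $\mathbf x''\in X_{k,\beta}$ and $A(\mathbf x')\le A(\mathbf x'')\le\alpha_{k,\beta}$. Hence Proposition \ref{Pconv} applies to the minimizer $w$ for $\mathbf x''$.

Let $h(s)$ be the mean of the corresponding $\hat w$ on $\partial B(y,s)$. We have $h'(s)\le\tau(B(y,s))/(\omega_Ns^{N-1})$ for almost every $s$. In $\Omega$ the measure $\tau$ is carried by the closed balls of radius $R_0\e$ about the points of $\mathbf x''$. So Proposition \ref{Pmin}(iii) gives, for $\ell\le s\le\rho$,
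\[
h(s)\le h(\ell)+C\Psi(y)+Cc_\beta\int_\ell^1\xi^{1-N}d\xi .
\]
We fix $\rho$ so small that $C\Psi(y)\le t$. The last term is $o(1)$ by \eqref{ell}. The mean of $\hat w$ on $B(y,\rho)$ is at least $L-t-o(1)$, by Proposition \ref{Pconv}. Therefore $h(\ell)\ge L-2t-o(1)$.

On $\partial B(y,\ell)$ we have $w=\hat w$. Replacing $w$ in $B(y,\ell)$ by its harmonic extension gives an element of $W(\mathbf x')$, and changes $\io w^2$ by $O(\ell^N)=o(c_\beta)$. Now \eqref{good} follows from \eqref{cap}.

\medskip
For $t$ small, \eqref{bad} and \eqref{good} give $A(\mathbf x'')>A(\mathbf x)$, which is a contradiction. \qed

\noindent\underline{\sf Proof of Theorem \ref{T}}\hspace{2mm}
Every sequence with $\beta\to+\infty$ and $kc_\beta\le\bar m$ has a subsequence satisfying \eqref{seq}. Hence Proposition \ref{Plim} gives \eqref{unif}. For the same reason there exists $\bar\beta$ such that the conclusions of Propositions \ref{Pmin} and \ref{Pint} hold whenever $\beta\ge\bar\beta$ and $1\le k\le\bar m/c_\beta$.

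The function $\beta\mapsto\alpha_{k,\beta}$ is upper semicontinuous by compactness. It is lower semicontinuous because, by Proposition \ref{Pint}, a maximum point belongs to $X_{k,\beta'}$ for all $\beta'$ close to $\beta$.

Now fix $k$, $\beta$ and a maximum point $\mathbf x$. Let $\alpha=\alpha_{k,\beta}$, and let $w=u^-$ be as in Proposition \ref{Pmin}. We must show that the vector $b$ in \eqref{cell} vanishes for each cell. We use Danskin's argument \cite{Da}.

Fix $i$. Let $\chi$ be a smooth function, compactly supported in $B(x_i,R\e)$ and equal to $1$ near $\overline B(x_i,r\e)$. Put $\xi=\chi b$, where $b$ belongs to the $i$-th cell. For $|t|$ small, the configuration $\mathbf x^t$ obtained by moving $x_i$ to $x_i+tb$ lies in $X_{k,\beta}$. The diffeomorphism $\mathrm{id}+t\xi$ carries $W(\mathbf x)$ onto $W(\mathbf x^t)$. It changes the Rayleigh quotient of a normalized function $v$ by $tF(v)+O(t^2)$, uniformly on bounded sets of $\Ho$. Here $F$ is continuous on $\Ho$ and
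\[
F(w)=-\io\mathcal T:D\xi,\qquad\mathcal T=2\nabla u\otimes\nabla u-\big(|\nabla u|^2-\beta(u^+)^2-\alpha(u^-)^2\big)I .
\]

Let $w_t\in W(\mathbf x)$ be the normalized pullback of the minimizer for $\mathbf x^t$. As $t\to0$, these functions are minimizing for $A(\mathbf x)$. By uniqueness of the minimizer, $w_t\to w$ strongly in $\Ho$. From
\[
A(\mathbf x)\ge A(\mathbf x^t)\ge A(\mathbf x)+tF(w_t)-O(t^2)
\]
for both signs of $t$, we get $F(w)=0$.

The tensor $\mathcal T$ is divergence free on both sides of $\partial B(x_i,r\e)$. Across this sphere the tangential gradient of $u$ is continuous, so the jump of $\mathcal T\nu$ is
\[
(\partial^e_\nu u-\partial_\nu^iu)(\nabla^iu+\nabla^eu).
\]
In the rescaled variables the first factor equals $-b\cdot y$. Thus $F(w)=0$ becomes
\[
\int_S(b\cdot y)\ b\cdot(\nabla^iu+\nabla^eu)\,d\sigma=0,
\]
and $b=0$ by (d).

Therefore $u$ solves \eqref{F}. By (a), it has $k$ positive nodal domains and one negative nodal domain. Since it changes sign, $\alpha>\lambda_1$. \qed

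\section{Asymptotic values of $\Sigma$ and final remarks}

We first observe that the function $M$ in \eqref{law} is the inverse of $\Lambda$. Indeed, if $\alpha=\Lambda(m)$ and $|v|\le1$, then \eqref{La} gives $\io(\alpha v^2-|\nabla v|^2)\le m$, and equality holds for $v=w_0$.

\begin{cor}\label{C}
Let $\Omega$ be a bounded connected Lipschitz domain of $\R^N$, $N\ge2$.
\begin{itemize}
\item[(i)] For every $\bar\alpha>\lambda_1$,
\[
\lim_{\beta\to+\infty}\ \sup_{\lambda_1\le\alpha\le\bar\alpha}\ \inf\{|\alpha'-\alpha|\ :\ (\alpha',\beta)\in\Sigma\}=0 .
\]
The set of asymptotic values of $\Sigma$ is $[\lambda_1,+\infty[$.
\item[(ii)] For every $\alpha>\lambda_1$ and every sufficiently large integer $k$, there exists $\beta_k$ such that $(\alpha,\beta_k)\in\Sigma$, with an eigenfunction having exactly $k+1$ nodal domains. As $k\to\infty$,
\[
\beta_k\sim r_1^2\Big(\frac{(N-2)\,\omega_N\,k}{M(\alpha)}\Big)^{\frac2{N-2}}\ \text{ if }N\ge3,\qquad\log\beta_k\sim\frac{4\pi k}{M(\alpha)}\ \text{ if }N=2 .
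\]
\end{itemize}
\end{cor}

\proof (i) Take $\bar m=M(\bar\alpha)$. The numbers $kc_\beta$ form a grid in $[0,\bar m]$ whose mesh tends to zero, and $\Lambda$ is uniformly continuous on this interval. So the limit follows from \eqref{unif}. No number below $\lambda_1$ is an asymptotic value: if $u\not\equiv0$ solves \eqref{F} with $\beta>\lambda_1$, then $u^-\not\equiv0$, and testing with $u^-$ gives $\alpha\ge\lambda_1$.

(ii) Let $m=M(\alpha)>0$ and $\bar m=2m$. For $k$ large, the values of $\beta$ with $m/2\le kc_\beta\le2m$ form a compact interval, which tends to infinity with $k$. By \eqref{unif}, the values of $\alpha_{k,\beta}$ at its endpoints converge to $\Lambda(2m)>\alpha$ and $\Lambda(m/2)<\alpha$. By continuity, $\alpha_{k,\beta_k}=\alpha$ for some $\beta_k$ in the interval. Using \eqref{unif} again, we get $\Lambda(kc_{\beta_k})\to\alpha$. This is \eqref{law}, which is equivalent to the stated formulas. \qed

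\begin{rem}{\em
Nonresonance conditions for $-\Delta u=g(x,u)$ often require the limit values of $g(x,t)/t$ at $-\infty$ and $+\infty$ to lie in a rectangle $[\alpha',\alpha'']\times[\beta',\beta'']$ disjoint from $\Sigma$. If $N=1$ and $[\alpha',\alpha'']$ contains no eigenvalue, the rectangle is disjoint from $\Sigma$ as soon as $\beta'$ is large. If $N\ge2$ and $\lambda_1\le\alpha'<\alpha''$, Corollary \ref{C} shows that it always meets $\Sigma$ when $\beta'$ is large.}
\end{rem}

\begin{rem}{\em
Let $e_1$ be the positive first eigenfunction, normalized in $L^2(\Omega)$. The nonnegative minimizers in \eqref{La} converge to $e_1$ as $m\to0$, and so $\Lambda(m)=\lambda_1+m\|e_1\|_\infty^2+o(m)$. Thus \eqref{unif} agrees with the law $\alpha-\lambda_1\sim kc_\beta\|e_1\|^2_\infty$ obtained in \cite{MP1} for fixed $k$. Each curve of Theorem \ref{T} is asymptotic to the line $\alpha=\lambda_1$. The other asymptotic values arise here from the accumulation of infinitely many curves.}
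\end{rem}

\begin{rem}{\em
The Lipschitz condition was used only in the proof of \eqref{G}, and it is enough that $\Omega$ be regular for the Dirichlet problem. We do not claim that the points $(\alpha,\beta_k)$ exhaust the intersection of $\Sigma$ with the line $\{\alpha\}\times\R$.}
\end{rem}

\end{document}
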